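\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\c{{\bf C}}
\def\ca{{\mathcal A}}
\def\cl{{\mathcal L}}
\def\cq{{\mathcal Q}}
\def\cp{{\mathcal P}}
\def\vs{\bigskip}
\def\lvs{\vskip 6pt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf HYPERFINITE FIXED POINT SUBFACTORS}

\vskip 1truecm

We prove that a compact quantum group of Kac type $G$ whose von Neumann algebra is separable and embeds into $R^\omega$ acts minimally on a $II_1$ factor $P$ with $P^G\simeq R$. All of Banica's subfactors $(B_0\otimes P)^G\subset (B_1\otimes P)^G$ associated to such a $G$ can therefore be chosen hyperfinite. Earlier product type constructions required a faithful representation of the dual of $G$ in $R$ itself. A graded version of the result applies to some quantum groups which are not Connes embeddable.

\vskip 1truecm

{\bf 1. INTRODUCTION}

\vs

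In \cite{b1} Banica builds a subfactor out of two actions of a compact quantum group of Kac type $G$. The first one, called algebraic data, is an action on a Markov inclusion of finite dimensional algebras $B_0\subset B_1$, ergodic on both centers. The second one is a minimal action on a $II_1$ factor $P$. The main theorem of \cite{b1} states that $(B_0\otimes P)^G\subset (B_1\otimes P)^G$ is a subfactor, and computes its standard invariant from the algebraic data.

That theorem takes $P$ as given. Ueda's free product construction \cite{u} always supplies a minimal action, but it does not lead to subfactors of the hyperfinite $II_1$ factor $R$. It is asked in \cite[\S 1]{b1} whether every $G$ has a minimal action with $P^G$ hyperfinite. We show that this is so whenever $L^\infty(G)$ is Connes embeddable.

\lvs

{\bf THEOREM 1.1.} {\it Let $G$ be a compact quantum group of Kac type. Assume that $L^\infty (G)$ has separable predual and admits a trace preserving embedding into $R^\omega$.

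(i) $G$ acts minimally on a $II_1$ factor $P$ such that $P^G\simeq R$.

(ii) for this $P$ and for any algebraic data, $(B_0\otimes P)^G\subset (B_1\otimes P)^G$ is an inclusion of hyperfinite $II_1$ factors, with standard invariant $\{ (B_i^\prime\cap B_j)^G\}_{0\leq i\leq j<\infty}$.}

\lvs

In the terminology of \cite{bcv} the assumption is that the discrete dual $\widehat G$ is hyperlinear. One cannot ask for $P$ itself to be hyperfinite, since this forces $G$ to be coamenable \cite{v}.

The closest earlier results use infinite tensor product actions, in the manner of Wassermann \cite{wa}. Banica \cite{b2} treated the case where $\widehat G$ has a faithful finite dimensional representation. Vaes \cite{v} extended this to faithful representations in $R$, which covers the coamenable case. Recently Kitamura \cite{k} applied finite dimensional representations to $S_n^+$, $O_n^+$ and $U_n^+$, and obtained hyperfinite Temperley-Lieb subfactors at every integer index $\geq 4$. All these hypotheses imply ours (proposition 6.1), and ours is strictly weaker (example 6.2). Ours also passes to limits. For instance, every limit of standard invariants of vertex models of a fixed size belongs to a hyperfinite subfactor (example 6.3).

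The new point is that the factors of the infinite product need not be representations. We multiply approximate representations whose errors are summable. The errors do not disappear, but they accumulate to a 2-cocycle with values in $R$, and such a cocycle is harmless when the goal is an action of $G$ rather than of $\widehat G$. For groups and scalar cocycles, convergence of this kind was studied by B\'edos and Conti \cite{bc}. Minimality is proved by a martingale argument, of the sort used for product actions in \cite{i}, \cite{v}.

Duals of discrete groups have the required actions for a different reason, namely the Bernoulli shift, and non-hyperlinear groups are now known to exist \cite{alt}. Our construction combines the two mechanisms. Theorem 5.1 replaces $R^\omega$ by a crossed product $R^\omega\rtimes\Gamma$, with $\Gamma$ any countable group grading the representations of $G$.

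The following questions are left open.

-- We do not answer the question of \cite{b1} for all $G$ of Kac type. Proposition 2.1 and theorem 4.1 show that the hypothesis of theorem 5.1 is exactly the one under which our construction can produce a minimal action. We do not claim that it is necessary for the conclusion; the bicrossed products in \cite{v}, for instance, are handled there by a different method.

-- On $P^G$ we obtain a cocycle action of $\widehat G$. The stronger question recalled in \cite{b1}, whether $\widehat G$ has a genuine outer action on $R$, is not settled here, even for hyperlinear $\widehat G$.

The plan is as follows. \S 2 fixes notation and introduces approximate models. In \S 3 we associate a coaction to each model, and in \S 4 we decide when it is minimal. The main theorem is in \S 5. In \S 6 we compare its hypothesis with the earlier ones and give examples.

\vs

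{\bf 2. APPROXIMATE MODELS}

\vs

We keep the conventions of \cite{b1}. Thus $A=L^\infty(G)$ is a compact Kac algebra, with comultiplication $\delta$, antipode $\kappa$ and Haar trace $h$, and $\ca\subset A$ is its dense Hopf $*$-algebra, with counit $\varepsilon$. Other traces are normalised and denoted by $tr$.

Corepresentations $u\in\cl (H_u)\otimes\ca$ are finite dimensional and unitary. We write $u\otimes v=u_{13}v_{23}$ and $\overline u=(u_{ij}^*)$. By the Kac assumption $\overline u$ is unitary, and $\overline u\otimes u$ fixes the vector $\sum_i e_i\otimes e_i$. We choose a complete system $Irr(A)$ of irreducible corepresentations, containing the trivial one $1$. Their coefficients form a basis of $\ca$, and $(id\otimes h)u=0$ for $u\neq 1$. Unless otherwise stated, $Irr(A)$ is assumed to be countable.

A coaction on a tracial von Neumann algebra $P$ is a normal unital embedding $\pi :P\to P\otimes A$ such that $(\pi\otimes id)\pi=(id\otimes\delta)\pi$, $(tr\otimes id)\pi =tr(.)1$, and $\pi^{-1}(P\otimes_{alg}\ca)$ is weakly dense. The map $(id\otimes h)\pi$ is the trace preserving expectation onto the fixed point algebra $P^\pi$. The coaction is faithful if the elements $(\phi\otimes id)\pi (p)$, with $\phi\in P_*$ and $p\in P$, span a weakly dense subspace of $A$. It is minimal if in addition $(P^\pi)^\prime\cap P=\c$. An eigenmatrix for $u$ is an element $M\in\cl (H_u)\otimes P$ with $(id\otimes\pi )M=M_{12}u_{13}$.

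An anticoaction is a map $\beta :B\to B\otimes A$ such that $(id\otimes\kappa)\beta$ is a coaction for the flipped comultiplication. Algebraic data consist of a Markov inclusion $B_0\subset B_1$ of finite dimensional algebras and an anticoaction $\beta_1$ on $B_1$, restricting to $\beta_0$ on $B_0$, such that $Z(B_i)\cap B_i^{\beta_i}=\c$ for $i=0,1$. Then $\beta_1$ extends uniquely to anticoactions $\beta_i$ on the Jones tower $\{B_i\}$ which fix the Jones projections. We let $X_i=(B_i\otimes P)^{\beta_i\otimes\pi}$ be the set of fixed points of the map $b\otimes p\mapsto\pi (p)_{23}\beta_i(b)_{13}$. We will use the following result, which is theorem 5.1 of \cite{b1} together with the proof of theorem 3.1 there.

\lvs

{\bf THEOREM 2.1 (Banica).} {\it Let $\pi$ be a minimal coaction on a $II_1$ factor $P$, and fix algebraic data.

(i) $X_0\subset X_1$ is an inclusion of $II_1$ factors with Jones tower $\{X_i\}$, and $X_i^\prime\cap X_j=(B_i^\prime\cap B_j^{\beta_j})\otimes 1$ for $0\leq i\leq j$.

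(ii) let $u\in\cl (B_1)\otimes A$ be the corepresentation given by $\beta_1$. The left regular representation of $B_1$ embeds $X_1$ into the algebra of those $x\in\cl (B_1)\otimes P$ which satisfy $u_{13}((id\otimes\pi)x)u_{13}^*=x\otimes 1$.}

\lvs

Let $\Gamma$ be a countable group. A $\Gamma$-grading of $A$ is a map $u\mapsto |u|$ from $Irr(A)$ to $\Gamma$ such that every irreducible component of $u\otimes v$ has degree $|u||v|$. In particular $|1|=e$. A corepresentation is homogeneous if all its irreducible components have the same degree. Given an action $\sigma :\Gamma\to Aut(R)$ we write $Q=R\rtimes\Gamma$, with canonical unitaries $\lambda_\gamma$. We fix a free ultrafilter $\omega$ on ${\bf N}$.

\lvs

{\bf DEFINITION 2.1.} {\it $A$ is $\Gamma$-embeddable if for some $\Gamma$-grading and some action $\sigma$ there is a unital $*$-morphism $\theta :\ca\to Q^\omega$, with $tr\circ\theta =h$, which maps the coefficients of each $u\in Irr(A)$ into $R^\omega\lambda_{|u|}$. If $\Gamma$ is trivial we say that $A$ is embeddable.}

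\lvs

Thus $A$ is embeddable exactly when it satisfies the assumption of theorem 1.1. Tensoring $\sigma$ with the Bernoulli shift on $R^{\otimes\Gamma}$ only enlarges $Q$, so we may always take $\sigma$ to be outer. In that case $R^\prime\cap Q=\c$.

\lvs

{\bf DEFINITION 2.2.} {\it Fix a $\Gamma$-grading and an outer action $\sigma$. An approximate model of $A$ is a sequence of unital linear maps $\varphi_k:\ca\to Q$, $k\geq 1$, such that:

(i) for $u\in Irr(A)$ the matrix $(id\otimes\varphi_k)u$ is unitary, with coefficients in $R\lambda_{|u|}$.

(ii) $\sum_k\|\varphi_k(ab)-\varphi_k(a)\varphi_k(b)\|_2<\infty$ for all $a,b\in\ca$.

Let $C_u^k=(id\otimes tr\circ\varphi_k)u\in\cl (H_u)$. The model is mixing if for every non-trivial $u\in Irr(A)$ we have
$$\lim_{l\to\infty}C_u^{k+1}C_u^{k+2}\cdots C_u^l=0\quad\text{for all }k\geq 0.\eqno{(1)}$$}

\lvs

Given an approximate model, consider the tracial infinite tensor products
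$$N=R^{\otimes\infty}\subset\cq =Q^{\otimes\infty}$$
and let $N_k=R^{\otimes k}$ be the product of the first $k$ factors of $N$. For a corepresentation $v$ let $U_v^k\in\cl (H_v)\otimes\cq$ be the matrix $(id\otimes\varphi_k)v$, placed in the $k$-th copy of $Q$. Set
$$W_v^{k,l}=U_v^{k+1}U_v^{k+2}\cdots U_v^l,\qquad W_v^l=W_v^{0,l},\qquad W_v^0=1.$$

Since $\varphi_k$ is linear, these matrices are natural in $v$: any intertwiner from $v$ to $w$ also intertwines $U_v^k$ with $U_w^k$. Decomposing $v$ into irreducibles, we see that they are unitary. If $v$ is homogeneous of degree $\gamma$ then the coefficients of $W_v^l$ lie in $N_l\lambda_\gamma^{\otimes l}$.

For $i\neq j$ the operators $(U_u^i)_{13}$ and $(U_v^j)_{23}$ commute, because they involve different matrix legs and different copies of $Q$. Therefore
$$(W_u^{k,l})_{13}(W_v^{k,l})_{23}=\prod_{j=k+1}^l (U_u^j)_{13}(U_v^j)_{23},\eqno{(2)}$$
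the product being taken in increasing order. Finally, by definition 2.2 (ii) the numbers
$$\epsilon_k(u,v)=\|(U_u^k)_{13}(U_v^k)_{23}-U_{u\otimes v}^k\|_2$$
are summable in $k$, for any two corepresentations $u,v$.

\lvs

{\bf PROPOSITION 2.1.} {\it $A$ is $\Gamma$-embeddable if and only if it has a mixing approximate model for some $\Gamma$-grading and some outer action of $\Gamma$.}

\lvs

{\bf PROOF.} Let $\theta$ be as in definition 2.1, with $\sigma$ outer. For $u\in Irr(A)$ write $(id\otimes\theta)u=Y_u(1\otimes\lambda_{|u|})$, where $Y_u$ is a unitary of $\cl (H_u)\otimes R^\omega$. Lift $Y_u$ to a sequence of unitaries $Y_u^k\in\cl (H_u)\otimes R$, with $Y_1^k=1$, and define linear maps $\varphi_k$ by
$$(id\otimes\varphi_k)u=Y_u^k(1\otimes\lambda_{|u|}).$$
For each $a\in\ca$ the sequence $(\varphi_k(a))$ is bounded and represents $\theta (a)$. Hence along $\omega$ we have $\|\varphi_k(ab)-\varphi_k(a)\varphi_k(b)\|_2\to 0$, and $C_u^k\to 0$ for $u\neq 1$.

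Enumerate the pairs $(a,b)$ of elements of our basis of $\ca$, and the non-trivial $u\in Irr(A)$. Pass to a subsequence such that for its $m$-th term the first $m$ errors, and the norms of the first $m$ matrices $C_u$, are less than $2^{-m}$. This is an approximate model. It is mixing because the $C_u^k$ are contractions tending to $0$.

Conversely, take a mixing model. Choose $l_k>k$ such that $C_u^{k+1}\cdots C_u^{l_k}$ has norm less than $1/k$ for the first $k$ non-trivial $u\in Irr(A)$. Let $m=l_k-k$, and let $\psi_k:\ca\to Q^{\otimes m}$ be the iterated comultiplication followed by $\varphi_{k+1}\otimes\cdots\otimes\varphi_{l_k}$. Then $(id\otimes\psi_k)v=W_v^{k,l_k}$ for all $v$.

The range of $\psi_k$ lies in the algebra generated by $R^{\otimes m}$ and the $\lambda_\gamma^{\otimes m}$. This is the crossed product by $\sigma^{\otimes m}$, which we view inside the crossed product $Q^\prime =R^{\otimes\infty}\rtimes\Gamma$ by $\sigma^{\otimes\infty}$. By (2) and telescoping,
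$$\|(W_u^{k,l_k})_{13}(W_v^{k,l_k})_{23}-W_{u\otimes v}^{k,l_k}\|_2\leq\sum_{j>k}\epsilon_j(u,v)\longrightarrow 0.$$
Thus $\theta =(\psi_k)$ is a unital multiplicative map $\ca\to (Q^\prime)^\omega$ which respects the degrees. The unitary matrix $(\theta (u_{ij}))$ has inverse $(\theta (u_{ji}^*))$, so $\theta$ preserves adjoints. The choice of $l_k$ gives $tr\circ\theta =h$.

\vs

{\bf 3. PRODUCT COACTIONS}

\vs

In this section we fix an approximate model, not necessarily mixing. We view $\cq$ as the constant sequences in $\cq^\omega$. For each corepresentation $v$ the sequence $(W_v^k)_k$ defines a unitary
$$W_v\in\cl (H_v)\otimes\cq^\omega .$$

\lvs

{\bf LEMMA 3.1.} {\it Let $u,v$ be homogeneous corepresentations.

(i) for $x\in N$ the element $\alpha_u(x)=W_u(1\otimes x)W_u^*$ belongs to $\cl (H_u)\otimes N$. If $x\in N_k$ then $\alpha_u(x)=W_u^l(1\otimes x)(W_u^l)^*$ for every $l\geq k$.

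(ii) there is a unitary $c_{u,v}\in\cl (H_u\otimes H_v)\otimes N$ such that
$$(W_u)_{13}(W_v)_{23}=c_{u,v}W_{u\otimes v}.$$}

\lvs

{\bf PROOF.} (i) If $x\in N_k$ then $1\otimes x$ commutes with $U_u^j$ for $j>k$. Hence $W_u^l(1\otimes x)(W_u^l)^*$ does not depend on $l\geq k$, and is equal to $\alpha_u(x)$. It lies in $\cl (H_u)\otimes N_k$, because $\lambda_{|u|}^{\otimes k}$ normalises $N_k$. The map $\alpha_u$ is isometric for $\|.\|_2$, so the first assertion follows by Kaplansky density.

(ii) Consider the unitaries
$$c^k=(W_u^k)_{13}(W_v^k)_{23}(W_{u\otimes v}^k)^*.$$
The corepresentation $u\otimes v$ is homogeneous of degree $|u||v|$, so the coefficients of $c^k$ lie in $N_k$. By (2) we have
$$c^k=(W_u^{k-1})_{13}(W_v^{k-1})_{23}\Big[ (U_u^k)_{13}(U_v^k)_{23}(U_{u\otimes v}^k)^*\Big] (W_{u\otimes v}^{k-1})^*.$$
Replacing the bracket by $1$ gives $c^{k-1}$. Therefore $\|c^k-c^{k-1}\|_2=\epsilon_k(u,v)$, and $c^k$ converges in $\|.\|_2$ to a unitary $c_{u,v}$ with coefficients in $N$. In the ultrapower the sequence $(c^k)$ represents the constant $c_{u,v}$, and this is the announced formula.

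\lvs

We now work in the von Neumann algebra $\cq^\omega\otimes A$, with trace $tr\otimes h$, and we identify $N$ with $N\otimes 1$. For each corepresentation $v$ define a unitary
$$M_v=(W_v)_{12}v_{13}\in\cl (H_v)\otimes\cq^\omega\otimes A.$$
These are again natural in $v$, and $M_1=1$. From now on $\cq^\omega\otimes A$ counts as a single leg.

The factor $u$ in $M_u$ commutes with $N$. It also commutes with $W_v$ when the latter acts on a different matrix leg. Thus lemma 3.1 gives, for homogeneous $u,v$ and for $x\in N$,
$$M_u(1\otimes x)=\alpha_u(x)M_u,\qquad (M_u)_{13}(M_v)_{23}=c_{u,v}M_{u\otimes v}.\eqno{(3)}$$

Let $\cp_0$ be the linear span of the products $xm$, where $x\in N$ and $m$ is a coefficient of some $M_u$ with $u\in Irr(A)$. By naturality $\cp_0$ contains the coefficients of every $M_v$.

\lvs

{\bf LEMMA 3.2.} {\it $\cp_0$ is a $*$-algebra containing $N$.}

\lvs

{\bf PROOF.} The first formula in (3) moves elements of $N$ to the left of the coefficients of $M_u$. The second one expresses a product of two coefficients as an element of $\cp_0$. Thus $\cp_0$ is an algebra, and it contains $N$ because $M_1=1$.

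It remains to treat adjoints of coefficients. Let $u\in Irr(A)$, and write $M_u=(m_{ij})$ and $M_{\overline u}=(n_{ij})$. The vector $r=\sum_ie_i\otimes e_i$ is fixed by $\overline u\otimes u$, so $M_{\overline u\otimes u}(r\otimes 1)=r\otimes 1$ by naturality. The second formula in (3) then gives
$$(M_u)_{23}(r\otimes 1)=(M_{\overline u})_{13}^*\,c_{\overline u,u}(r\otimes 1).$$
Write $c_{\overline u,u}(r\otimes 1)=\sum_{ab}e_a\otimes e_b\otimes s_{ab}$, with $s_{ab}\in N$. Comparing the components on $e_i\otimes e_j$ we obtain $m_{ji}=\sum_an_{ai}^*s_{aj}$. Hence $m_{ji}^*=\sum_as_{aj}^*n_{ai}$ belongs to $\cp_0$.

\lvs

{\bf THEOREM 3.1.} {\it Let $P$ be the weak closure of $\cp_0$. The restriction $\pi$ of $id\otimes\delta$ to $P$ is a faithful coaction, with $P^\pi =N\simeq R$. Each $M_v$ is a unitary eigenmatrix for $v$.}

\lvs

{\bf PROOF.} We have $\pi (x)=x\otimes 1$ for $x\in N$, and $(id\otimes\pi)M_v=(M_v)_{12}v_{13}$ because $v$ is a corepresentation. Thus $\pi$ maps $\cp_0$ into $\cp_0\otimes_{alg}\ca$. This gives the density condition and, by normality, the inclusion $\pi (P)\subset P\otimes A$. Injectivity and coassociativity are inherited from $\delta$, and invariance of the trace comes from invariance of $h$.

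The expectation $E=(id\otimes h)\pi$ is normal and fixes $N$. It vanishes on $xm$ whenever $x\in N$ and $m$ is a coefficient of $M_u$ with $u\in Irr(A)$ non-trivial. So $P^\pi =E(P)=N$.

Finally, with $M_u=(m_{ij})$ we have
$$\sum_i(tr(m_{il}^*\,.)\otimes id)\pi (m_{ij})=\sum_{ia}tr(m_{il}^*m_{ia})u_{aj}=u_{lj}$$
for all $l,j$, so $\pi$ is faithful.

\lvs

We call $\pi$ the product coaction of the model.

\vs

{\bf 4. MINIMALITY}

\vs

Fix a non-trivial $u\in Irr(A)$, and drop it from the notations $H_u$, $W_u^k$, $C_u^k$. Let $E_k$ be the trace preserving expectation from $\cl (H)\otimes\cq$ onto $\cl (H)\otimes Q^{\otimes k}$. Since the matrices $U_u^j$ have their coefficients in different tensor factors, we have
$$E_k(W^l)=W^kC^{k+1}\cdots C^l\qquad (l>k).\eqno{(4)}$$

\lvs

{\bf LEMMA 4.1.} {\it Condition $(1)$ holds for $u$ if and only if $T=0$ is the only element of $\cl (H)\otimes N$ which satisfies
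$$\alpha_u(x)T=T(1\otimes x)\quad\text{for all }x\in N.\eqno{(5)}$$}

\lvs

{\bf PROOF.} Assume (1), and let $T$ satisfy (5). By lemma 3.1 (i) the element $(W^k)^*T$ commutes with $1\otimes N_k$, hence so does its image under $E_k$. From $R^\prime\cap Q=\c$ we get $N_k^\prime\cap Q^{\otimes k}=\c$. This image is therefore a scalar matrix $t_k\in\cl (H)$, and
$$E_k(T)=W^kt_k,\qquad \|t_k\|\leq\|T\|.$$
Using (4) we obtain, for $l>k$,
$$E_k(T)=E_k(W^lt_l)=W^kC^{k+1}\cdots C^lt_l.$$
Letting $l\to\infty$ gives $E_k(T)=0$. This holds for all $k$, so $T=0$.

Assume now that (1) fails for some $k$. Then $|u|=e$, because otherwise all the $C^j$ vanish. Thus $W^l\in\cl (H)\otimes N$ for every $l$. Choose a subsequence along which $C^{k+1}\cdots C^l$ tends to a matrix $C\neq 0$ and $W^l$ tends weakly to some $T\in\cl (H)\otimes N$. By (4) we have $E_k(T)=W^kC\neq 0$. For $x\in N_j$ and $l\geq j$ lemma 3.1 (i) gives $\alpha_u(x)W^l=W^l(1\otimes x)$. Hence $T$ satisfies (5) on $\bigcup_jN_j$, and then on $N$ by normality.

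\lvs

{\bf THEOREM 4.1.} {\it The product coaction of an approximate model is minimal if and only if the model is mixing. In this case $P$ is a $II_1$ factor.}

\lvs

{\bf PROOF.} Assume that the model is mixing, and let $y\in N^\prime\cap P$. For non-trivial $u\in Irr(A)$ consider
$$T=(id\otimes E)(M_u(1\otimes y))\in\cl (H_u)\otimes N,$$
where $E$ is the expectation onto $N$. For $x\in N$ formula (3) gives
$$\alpha_u(x)M_u(1\otimes y)=M_u(1\otimes xy)=M_u(1\otimes y)(1\otimes x).$$
Applying $id\otimes E$ shows that $T$ satisfies (5), so $T=0$ by lemma 4.1.

Thus $E(my)=0$ for every coefficient $m$ of such an $M_u$. As $E(m)=0$ too, we get $tr(xm(y-E(y)))=0$ for all $x\in N$. The same equality holds trivially for $m=1$. Since $\cp_0$ is dense in $P$, it follows that $y=E(y)\in N^\prime\cap N=\c$. So $\pi$ is minimal. Moreover $P$ is a finite factor containing $N$, hence a $II_1$ factor.

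If the model is not mixing, lemma 4.1 provides a non-trivial $u$ and a non-zero $T$ satisfying (5). By (3) the coefficients of the non-zero matrix $M_u^*T$ commute with $N$. They are annihilated by $E$, so they are not all scalars, and $\pi$ is not minimal.

\vs

{\bf 5. HYPERFINITE SUBFACTORS}

\vs

We can now prove the main result. Theorem 1.1 is the case where $\Gamma$ is trivial.

\lvs

{\bf THEOREM 5.1.} {\it Let $A$ be a compact Kac algebra with separable predual, which is $\Gamma$-embeddable for some countable group $\Gamma$.

(i) there is a minimal coaction $\pi$ of $A$ on a $II_1$ factor $P$ such that $P^\pi\simeq R$.

(ii) for this coaction and for any algebraic data,
$$(B_0\otimes P)^{\beta_0\otimes\pi}\subset (B_1\otimes P)^{\beta_1\otimes\pi}$$
is an inclusion of hyperfinite $II_1$ factors. Its Jones tower is $\{(B_i\otimes P)^{\beta_i\otimes\pi}\}$ and its higher relative commutants are the algebras $B_i^\prime\cap B_j^{\beta_j}$.}

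\lvs

{\bf PROOF.} Proposition 2.1 gives a mixing approximate model. By theorems 3.1 and 4.1 its product coaction satisfies (i).

In view of theorem 2.1 (i), only hyperfiniteness remains to be checked in (ii). Let $u$ be the corepresentation in theorem 2.1 (ii), and let $M=M_u$. If $x\in\cl (B_1)\otimes P$ comes from an element of $X_1$ then
$$(id\otimes\pi )(MxM^*)=M_{12}u_{13}((id\otimes\pi)x)u_{13}^*M_{12}^*=(MxM^*)\otimes 1.$$
Thus conjugation by $M$ embeds $X_0\subset X_1$ into $\cl (B_1)\otimes P^\pi\simeq R$. By Connes' theorem \cite{c} every $II_1$ subfactor of $R$ is hyperfinite.

\lvs

To realise one given standard invariant, the hypothesis is only needed for the Kac subalgebra $A^\prime\subset A$ generated by the coefficients of $\beta_1$. Indeed, $A^\prime$ always has separable predual, $\beta_1$ is an anticoaction of $A^\prime$, and by uniqueness the extensions $\beta_j$ are the same for $A^\prime$ and for $A$.

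\lvs

{\bf EXAMPLE 5.1.} Let $A$ be embeddable and let $v$ be a corepresentation of it. By \cite[example 5.3]{b1} the lattice $R(v)$, formed by the algebras
$$End(v),\ End(\overline v),\ End(\overline v\otimes v),\ End(v\otimes\overline v),\ End(v\otimes\overline v\otimes v),\ \ldots$$
comes from algebraic data. It is therefore the standard invariant of a subfactor of $R$.

\lvs

{\bf EXAMPLE 5.2.} Let a countable group $\Gamma$ act on a separable hyperfinite compact Kac algebra $A_0$ by automorphisms preserving the comultiplication. The crossed product $A=A_0\rtimes\Gamma$ is a compact Kac algebra in which the $\lambda_\gamma$ are group-like. Its irreducible corepresentations are the $u(1\otimes\lambda_\gamma)$, with $u\in Irr(A_0)$, and we give them degree $\gamma$.

Consider $R_0=A_0^{\otimes\infty}\rtimes S_\infty$, where $S_\infty$ is the group of finitary permutations. This algebra is hyperfinite because $S_\infty$ is amenable. It is a $II_1$ factor because $S_\infty$ has infinite conjugacy classes and acts ergodically. The diagonal action of $\Gamma$ commutes with $S_\infty$, so it extends to $R_0$. The first tensor factor gives a graded inclusion $A\subset R_0\rtimes\Gamma$, and theorem 5.1 applies.

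Here $A$ contains $L(\Gamma)$, so it is not embeddable when $\Gamma$ is one of the non-hyperlinear groups in \cite{alt}. For $A_0=\c$ we recover the classical fact that the standard invariants of diagonal subfactors occur in $R$.

\vs

{\bf 6. EMBEDDABLE KAC ALGEBRAS}

\vs

Call a trace on $\ca$ embeddable if it is of the form $tr\circ\theta$, with $\theta :\ca\to R^\omega$ a unital $*$-morphism. The counit is such a trace. Direct sums, tensor products and a diagonal argument show that these traces are stable under convex combinations, convolution and pointwise limits. The following averaging argument is known (cf. \cite{bfs}, \cite{bcv}), and we include it for the comparison with earlier work.

\lvs

{\bf PROPOSITION 6.1.} {\it Let $\theta :\ca\to R^\omega$ be a unital $*$-morphism. Assume that $(id\otimes\theta)u$ fixes no vector $\xi\otimes 1$ with $\xi\neq 0$, for any non-trivial $u\in Irr(A)$. Then $A$ is embeddable.}

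\lvs

{\bf PROOF.} Let $\psi =(\varepsilon +tr\circ\theta)/2$. For non-trivial $u\in Irr(A)$ we have $(id\otimes\psi)u=(1+C)/2$, where $C=(id\otimes tr\circ\theta)u$ is a contraction. If $\|\xi +C\xi\|=2\|\xi\|$ then $C\xi =\xi$. Since $C$ is a compression of the unitary $(id\otimes\theta)u$, this unitary fixes $\xi\otimes 1$, and so $\xi =0$. Thus $\|(id\otimes\psi)u\|<1$, and the convolution powers of $\psi$ converge to $h$.

\lvs

{\bf EXAMPLE 6.1.} A faithful representation of $\widehat G$ in $R$, in the sense of \cite{v}, is a unital $*$-morphism $\theta :\ca\to R$ such that the families
$$(x_w)_w=((id\otimes\phi\circ\theta)w)_{w\in Irr(A)},\qquad\phi\in R_*$$
generate the von Neumann algebra $\prod_w\cl (H_w)$. If $\xi\otimes 1$ were fixed by $(id\otimes\theta)u$, with $u\neq 1$ and $\xi\neq 0$, then all these families and their adjoints would lie in the proper subalgebra defined by $x_u\xi =x_1\xi$. Thus proposition 6.1 applies. So theorem 1.1 recovers the hyperfinite subfactors that follow from the product constructions in \cite{b2}, \cite{v}, \cite{k}.

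\lvs

{\bf EXAMPLE 6.2.} Let $\Lambda$ be Thom's finitely generated Kazhdan group which is hyperlinear and not residually finite \cite{t}. For $n\geq 4$ let $G=\widehat\Lambda\wr_*S_n^+$ be the free wreath product. Its algebra $\ca$ is generated by $n$ copies $g\mapsto g^{(i)}$ of $\Lambda$ and by a magic unitary $(p_{ij})$, the $i$-th copy commuting with the $i$-th row. By \cite{bcf}, \cite{ft} the algebra $A$ is embeddable, so theorem 1.1 applies.

On the other hand $\widehat G$ has no faithful representation in $R$. Indeed, choose $g\neq e$ belonging to all finite index normal subgroups of $\Lambda$. The matrix $v_g=(g^{(i)}p_{ij})$ is a non-trivial irreducible corepresentation \cite{l}. By Kirchberg's theorem \cite{ki} every Kazhdan subgroup of the unitary group of $R$ is residually finite. Hence any unital $*$-morphism $\theta :\ca\to R$ satisfies $\theta (g^{(i)})=1$ for all $i$. Then $(id\otimes\theta)v_g=(\theta (p_{ij}))$ fixes $\sum_je_j\otimes 1$, which is excluded by example 6.1.

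For an example with such a visible product structure one could try to combine the older constructions by hand. Theorem 1.1 requires no structure of this kind, as the next result illustrates.

\lvs

{\bf PROPOSITION 6.2.} {\it Let $A_i$ be a sequence of embeddable compact Kac algebras, generated by corepresentations $v_i$ of the same dimension $n$. Assume that for each tensor word $w$ in a corepresentation and its conjugate, the spaces of fixed vectors $Fix(w(v_i))$ converge in the Grassmannian. Then there is an embeddable compact Kac algebra $A$, generated by an $n$-dimensional corepresentation $v$, such that
$$Hom(w(v),w^\prime (v))=\lim_iHom(w(v_i),w^\prime (v_i))$$
for all words $w,w^\prime$.}

\lvs

{\bf PROOF.} The limits on the right exist by Frobenius reciprocity. They are stable under composition, tensor products and adjoints, and they contain the identities and the duality vectors $\sum_je_j\otimes e_j$. By Woronowicz's Tannaka-Krein duality \cite{wo} they are the intertwiner spaces of a compact matrix quantum group $(A,v)$. Both $v$ and $\overline v$ are unitary, so it is of Kac type.

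Let ${\mathcal U}$ be the universal $*$-algebra generated by the coefficients of an $n\times n$ matrix $z$ such that $z$ and $\overline z$ are unitary. Pull back the Haar traces $h_i$ and $h$ to ${\mathcal U}$. The matrix $(id\otimes h_i)w(z)$ is the projection onto $Fix(w(v_i))$, and similarly for $h$. Hence $h_i\to h$ pointwise, and so $h=tr\circ\theta$ for some unital $*$-morphism $\theta :{\mathcal U}\to R^\omega$. Since $\|\theta (a)\|_2^2=h(a^*a)$, this morphism factors through $\ca$.

\lvs

{\bf EXAMPLE 6.3.} By \cite{b2} the standard invariant of a vertex model subfactor of index $n^2$ is a lattice $R(v)$, where $v$ is $n$-dimensional and generates a Kac algebra whose dual has a faithful finite dimensional representation. This algebra is embeddable by example 6.1.

Consider a sequence $R(v_i)$ of such lattices, with $n$ fixed, and assume that each entry converges as a subspace of the corresponding algebra $M_n^{\otimes k}$. By compactness of the Grassmannians, some subsequence satisfies the assumptions of proposition 6.2. The limit lattice is therefore $R(v)$ for an embeddable $A$. By example 5.1 it is the standard invariant of a subfactor of $R$. This may be compared with the work of Nicoar\u a \cite{n}, where finite intersections of standard invariants of commuting squares are realised by a single commuting square, and where it is shown that this can fail for infinite intersections.

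\begin{thebibliography}{99}

\bibitem{alt} V. Alekseev, J. Liu and A. Thom, Spectral gap, internality of relative commutants, and non-hyperlinear groups, arXiv:2609.37761.

\bibitem{b1} T. Banica, Subfactors associated to compact Kac algebras, {\it Integral Equations Operator Theory} {\bf 39} (2001), 1--14.

\bibitem{b2} T. Banica, Compact Kac algebras and commuting squares, {\it J. Funct. Anal.} {\bf 176} (2000), 80--99.

\bibitem{bfs} T. Banica, U. Franz and A. Skalski, Idempotent states and the inner linearity property, {\it Bull. Pol. Acad. Sci. Math.} {\bf 60} (2012), 123--132.

\bibitem{bc} E. B\'edos and R. Conti, On infinite tensor products of projective unitary representations, arXiv:math/0001110.

\bibitem{bcf} M. Brannan, A. Chirvasitu and A. Freslon, Topological generation and matrix models for quantum reflection groups, {\it Adv. Math.} {\bf 363} (2020), 106982.

\bibitem{bcv} M. Brannan, B. Collins and R. Vergnioux, The Connes embedding property for quantum group von Neumann algebras, {\it Trans. Amer. Math. Soc.} {\bf 369} (2017), 3799--3819.

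\bibitem{c} A. Connes, Classification of injective factors, {\it Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem{ft} P. Fima and A. Troupel, Operator algebras of free wreath products, arXiv:2302.01130, and Generalized free wreath products and their operator algebras, arXiv:2504.00596.

\bibitem{i} M. Izumi, Non-commutative Poisson boundaries and compact quantum group actions, {\it Adv. Math.} {\bf 169} (2002), 1--57.

\bibitem{ki} E. Kirchberg, Discrete groups with Kazhdan's property T and factorization property are residually finite, {\it Math. Ann.} {\bf 299} (1994), 551--563.

\bibitem{k} K. Kitamura, Classifiable C*-algebras have quantum symmetries, arXiv:2609.16999.

\bibitem{l} F. Lemeux, The fusion rules of some free wreath product quantum groups and applications, {\it J. Funct. Anal.} {\bf 267} (2014), 2507--2550.

\bibitem{n} R. Nicoar\u a, Intersections of standard invariants of commuting square subfactors, arXiv:2612.06034.

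\bibitem{t} A. Thom, Examples of hyperlinear groups without factorization property, {\it Groups Geom. Dyn.} {\bf 4} (2010), 195--208.

\bibitem{u} Y. Ueda, A minimal action of the compact quantum group $SU_q(n)$ on a full factor, {\it J. Math. Soc. Japan} {\bf 51} (1999), 449--461.

\bibitem{v} S. Vaes, Strictly outer actions of groups and quantum groups, {\it J. Reine Angew. Math.} {\bf 578} (2005), 147--184.

\bibitem{wa} A. Wassermann, Coactions and Yang-Baxter equations for ergodic actions and subfactors, in {\it Operator algebras and applications 2}, London Math. Soc. Lecture Notes {\bf 136} (1988), 203--236.

\bibitem{wo} S.L. Woronowicz, Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, {\it Invent. Math.} {\bf 93} (1988), 35--76.

\end{thebibliography}

\noindent AMS Classification: 46L37, 46L67

\end{document}
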